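\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPTIR}{\mathsf{OPT}^{\mathsf{IR}}}
\newcommand{\OPTST}{\mathsf{OPT}^{\mathsf{stable}}}
\newcommand{\SIG}{\mathsf{SIG}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Num}{\mathsf{Num}}
\newcommand{\dev}{\mathsf{dev}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{The Price of Simple and Efficient Signaling\\ on Collaboration Platforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
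\allowdisplaybreaks

\begin{abstract}
A platform that knows how the tasks of $n$ strategic agents are related can lower their total workload by sending private recommendations. Haghtalab, Qiao and Yang introduced this model and asked whether a constant number of distinct signals is always enough to do as well as revealing everything. We answer this question, and we determine how much a platform loses when it is restricted to few signals or to polynomial time.

For $K\ge c\log n$, the worst-case ratio between the best $K$-signal scheme and full revelation is $\widetilde\Theta(1+n^{2/3}/K^2)$, and the lower bound holds for every $K$. Hence $\widetilde\Theta(n^{1/3})$ signals are necessary and sufficient to come within a constant factor of full revelation. Matching it exactly takes $\Theta(n)$ signals, which proves a conjecture of Haghtalab, Qiao and Yang in its strongest form.

We also settle the approximability of the optimal persuasive scheme. A polynomial-time algorithm achieves ratio $O(n^{2/3})$, and improving this by more than a constant factor is NP-hard. On unit-weight networks the exact exponent is $1/2$.
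\end{abstract}

\tableofcontents

\section{Introduction}

Collaboration lets agents finish together what would be expensive for each of them alone. In federated learning, for instance, data collected for one task also improves the models of related tasks. But the agents whose effort is most useful to others have no reason to keep working once their own needs are met. Blum, Haghtalab, Phillips and Shao~\cite{BHPS} showed that the best stable outcome can therefore be polynomially more expensive than the social optimum.

Haghtalab, Qiao and Yang~\cite{HQY} showed that a platform can recover part of this loss without payments. In their model the agents know the network of tasks, but only the platform knows which agent sits where. The platform privately recommends an effort level, called a \emph{signal}, to each agent. The scheme is \emph{persuasive} if every recommendation is the least effort that meets its recipient's goal in expectation. Consider two adjacent hubs, each with about $n/2$ pendant neighbors. Two units of effort would serve everybody, while every stable outcome under full information costs $\Omega(n)$. A persuasive scheme with two signals costs $O(\sqrt n)$.

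The approximation guarantees of~\cite{HQY} use two or three signals and are measured against an optimum that ignores incentives. They do not say how far these schemes are from the best that a platform could do on the network at hand, or even from telling the agents everything. The scheme of~\cite{HQY} that improves on full revelation in weighted networks uses up to $n+1$ signals. This leaves two basic questions.
\begin{enumerate}[(1)]
\item How many signals does a platform need to compete with full revelation, or with the best persuasive scheme?
\item How close to the best persuasive scheme can it get in polynomial time?
\end{enumerate}
Question (1) is the first open problem of~\cite[Section 4 and Appendix C.1]{HQY}. The authors conjecture that no constant number of signals matches full revelation, and give numerical evidence for two and three signals. They leave open whether a constant number gives a constant-factor approximation. To our knowledge, question (2) has not been studied in this model.

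\subsection{Our Contribution}

Let $\OPTST$ be the cost of the best stable outcome under full revelation, and let $\OPTIR$ be the least workload of a feasible, individually rational outcome. Let $\SIG$ be the optimal cost of a persuasive scheme, and $\SIG_K$ the optimal cost with at most $K$ signals. Asymptotic notation hides absolute constants, and tildes also hide powers of $\log n$.

Our first result gives the trade-off between the number of signals and the workload.

\begin{theorem}\label{thm:tradeoff}
There is a constant $c$ such that every weighted graph and every $K\ge c\log n$ satisfy
\[
\SIG_K=O\Big(1+\frac{n^{2/3}\log^2 n}{K^2}\Big)\cdot\OPTST .
\]
For every $K\ge1$ and all large $n$, some weighted graph has $\SIG_K=\Omega(1+n^{2/3}/K^2)\cdot\OPTST$.
\end{theorem}

So a constant number of signals can be worse than full revelation by a factor $\Omega(n^{2/3})$, and the threshold for a constant factor is $\widetilde\Theta(n^{1/3})$ signals. On unit-weight graphs, by contrast, two signals always match full revelation~\cite{HQY}.

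When $\OPTIR<\OPTST$, Theorem 1.4 of~\cite{HQY} beats $\OPTST$ with $n+1$ signals. This number is optimal up to a constant factor, which proves the conjecture.

\begin{theorem}\label{thm:exact}
For all large $n$ there is a weighted graph with $\OPTIR<\OPTST$ on which every persuasive scheme of cost at most $\OPTST$ uses $\Omega(n)$ signals.
\end{theorem}

Our compression method also applies to arbitrary persuasive schemes.

\begin{theorem}\label{thm:general}
Every weighted graph and every $K\ge c\log n$ satisfy
\[
\SIG_K=O\big(\SIG+(n^2\,\SIG)^{1/3}(\log n/K)^{4/3}\big).
\]
There is a constant $c'>0$ such that, for all integers with $4K\le m\le c'n$, some weighted graph has $m\le\SIG\le 2m$ and $\SIG_K=\Omega\big(m+(n^2m)^{1/3}K^{-4/3}\big)$.
\end{theorem}

We answer question (2) up to a constant factor.

\begin{theorem}\label{thm:compute}
There is a polynomial-time algorithm that, given a weighted graph, outputs a persuasive scheme with $O(\log n)$ signals and cost $O((n\cdot\SIG)^{2/3})$. Its approximation ratio is therefore $O(n^{2/3})$. For some constant $c''>0$, it is NP-hard to distinguish graphs with $\SIG_2\le34$ from graphs with $\SIG\ge c''n^{2/3}$.
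\end{theorem}

\begin{theorem}\label{thm:unit}
On unit-weight graphs, a persuasive scheme with three signals and cost $O(\sqrt n\cdot\SIG)$ can be computed in polynomial time. For every $\delta>0$, it is NP-hard to approximate $\SIG$ within $n^{1/2-\delta}$ on such graphs.
\end{theorem}

\subsection{Related Works}

\paragraph{Incentives in collaboration.}
Stable outcomes in the model of~\cite{BHPS} are closely related to equilibria of public goods games on networks~\cite{BK}. The closest work to ours is~\cite{HQY}. It bounds the cost of signaling by $O(\sqrt n)$ times the social optimum on unit-weight graphs, and by $O(n^{3/4}(\OPTIR)^{1/2})$ on weighted graphs. These benchmarks differ from ours, and we do not address the tightness of the second bound.

We use several ideas from that paper. They are the description of persuasiveness by slacks, the use of a sparse set to lower a slack, the use of one extra signal to restore feasibility, and lower bounds by dual test functions. The test function $a/(1-a)$ also comes from there. Our hard graphs elaborate on the graph with two centers and a light clique in its Appendix C.2.

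\paragraph{Information design with few signals.}
The model is an instance of private Bayesian persuasion~\cite{KG,BM,AB}. Limits on the number of signals have been studied for a single receiver by Dughmi, Kempe and Qiang~\cite{DKQ}, by Gradwohl, Hahn, Hoefer and Smorodinsky~\cite{GHHS}, and by Aybas and Turkel~\cite{AT}. Bedaywi, Emmons, Haghtalab and Russell~\cite{BEHR} study short, efficiently computable protocols for players with common interests. Our setting has many interacting receivers, and merging two signals changes the incentives attached to the others. The unbiased rounding that we use is the operation behind dual quantization~\cite{PW}. Here the grid has to be chosen so that incentive constraints survive exactly.

\paragraph{Computing optimal schemes.}
Hardness of approximation is known for signaling in other games~\cite{BCKS,DX} and for optimal coarse correlated equilibria of succinct games~\cite{BL}. Our algorithm runs Frank--Wolfe steps~\cite{FW} on a modified objective, in the spirit of non-oblivious local search~\cite{KMSV}.

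\subsection{Structure of the paper}
Section~\ref{sec:model} gives the model. Section~\ref{sec:overview} proves the structural lemmas and outlines the arguments, and Section~\ref{sec:discussion} lists open problems. Section~\ref{sec:unit} treats unit-weight graphs. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the upper and lower bounds for weighted graphs.

\section{Model}\label{sec:model}

\subsection{Collaboration system and benchmarks}
There is a set $V$ of $n\ge2$ tasks and a symmetric matrix $W\in[0,1]^{V\times V}$ with unit diagonal. We view $A=W-I$ as a weighted graph, which is \emph{unit-weight} if all its entries are $0$ or $1$. Write $d=W\one$, $d(S)=\sum_{v\in S}d_v$ and $\bar d=d(V)/n$. Note that $1\le d_v\le n$.

Under an effort vector $\theta\ge0$, task $v$ has \emph{quality} $(W\theta)_v$. The vector is \emph{feasible} if $W\theta\ge\one$, and \emph{individually rational} if $\theta\le\one$. It is \emph{stable} if it is feasible and $(W\theta)_v=1$ whenever $\theta_v>0$. The benchmark $\OPTIR$ is the minimum of $\|\theta\|_1$ over feasible, individually rational vectors, and $\OPTST$ is the minimum over stable vectors.

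\subsection{Signaling schemes}
The agents are assigned to tasks by a uniformly random bijection that only the platform observes. The platform commits to a rule that privately sends each agent a signal from a finite subset of $[0,1]$. The rule is \emph{persuasive} if, when everybody follows the signals, an agent's expected quality given her signal is at least $1$, with equality when the signal is positive. Its cost is the expected total effort. When we count signals, $0$ counts as one of them.

By~\cite[Lemmas 2.1 and 3.2]{HQY}, one may assume, without changing the cost or the signals, that a \emph{scheme} is a random labeling $s\in[0,1]^V$ of the tasks. Define
\[
\Cost=\E\|s\|_1,\qquad \Num_a=\E\,|\{v:s_v=a\}|,\qquad
\Delta_a=\E\sum_{v:\,s_v=a}\big((Ws)_v-1\big).
\]
The same lemmas show that the scheme is persuasive exactly when the \emph{slacks} satisfy $\Delta_0\ge0$ and $\Delta_a=0$ for all $a>0$. We call $\Gamma=\sum_a\Delta_a=\E[d^\top s-n]$ the \emph{surplus}. Persuasiveness is then equivalent to
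\begin{equation}\label{eq:pers}
\Gamma\ge0\qquad\text{and}\qquad
\E\sum_v f(s_v)\big((Ws)_v-1\big)=0\ \text{ for every $f$ with $f(0)=0$.}
\end{equation}

We define $\SIG$ and $\SIG_K$ as infima of the cost. Since $d_v\le n$, we have $\SIG\ge1$. A stable vector is a persuasive scheme, so $\SIG\le\OPTST$. The \emph{no-information scheme} labels every vertex with $1/\bar d$. It is persuasive and costs $n/\bar d$.

Our algorithms take rational weights as input. They output explicit mixtures of product distributions, which can be sampled efficiently.

\paragraph{Plans.}
A \emph{plan} is a finitely supported nonnegative measure on labelings, of any total mass. We define $\Cost$, $\Num_a$, $\Delta_a$ and $\Gamma$ for a plan by integrating in place of taking expectations. All four quantities add when plans are added. A plan is \emph{lean} if $\Delta_a\le0$ for all $a>0$.

\section{Technical Overview and Structural Results}\label{sec:overview}

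\subsection{Structural results}

We start with the effect of unbiased rounding on slacks.

\begin{lemma}[Relabeling]\label{lem:relabel}
For each signal $b$ of a plan, let $P(b,\cdot)$ be a finitely supported distribution on $[0,1]$ with mean $b$. Independently at each vertex, replace a label $b$ by a sample from $P(b,\cdot)$. The mass, cost and surplus are unchanged, and the new slacks are
\[
\Delta'_a=\sum_b P(b,a)\big(\Delta_b+(a-b)\Num_b\big).
\]
\end{lemma}
\begin{proof}
Let $s'$ be the new labeling. We have $\E[s'\mid s]=s$, which gives the first claim. By independence, $\E[(Ws')_v\mid s,\,s'_v=a]=(Ws)_v+a-s_v$. Summing over vertices gives the formula.
\end{proof}

The next lemma shows that the equality constraints can be relaxed to inequalities at no cost, and that missing surplus can be bought at a constant price. Throughout, $Q$ denotes a smallest set of highest-degree vertices with $d(Q)\ge n$. In a persuasive scheme of cost $C$, the vector $x=\E[s]\in[0,1]^V$ has $\|x\|_1=C$ and $d^\top x\ge n$. Hence $|Q|\le\lceil C\rceil$, and so
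\begin{equation}\label{eq:Q}
|Q|\le\SIG+1\le2\,\SIG .
\end{equation}

\begin{lemma}[Repair]\label{lem:repair}
Let $\pi$ be a lean plan of mass at least $1$ with $r$ positive signals and surplus $\Gamma$.
\begin{enumerate}[(a)]
\item If $\Gamma\ge0$, there is a persuasive scheme with at most $r+1$ signals and cost at most $\Cost(\pi)$.
\item In any case, there is a persuasive scheme with at most $r+2$ signals and cost at most $\Cost(\pi)+6\max\{-\Gamma,0\}+32\,\SIG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each positive signal $b$, put $b'=b-\Delta_b/\Num_b$. Since $(b-1)\Num_b\le\Delta_b\le0$, we have $b\le b'\le1$. Relabel $b$ as $b'$ with probability $b/b'$, and as $0$ otherwise. By Lemma~\ref{lem:relabel}, every positive signal now has slack $0$ and the surplus is unchanged. Normalizing the mass to $1$ does not increase the cost.

(b) If $|Q|>n/(16\bar d)$, the no-information scheme costs at most $32\,\SIG$ by~\eqref{eq:Q}. Otherwise, form a random set $S$ from $V$ by deleting each vertex of $Q$ independently with probability $1/2$. Label $S$ with
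\[
a=\frac{\E|S|}{\E[\one_S^\top W\one_S]}\in\Big[\frac1{2\bar d},\,1\Big]
\]
and the other vertices with $0$. This scheme has $\Delta_a=0$ and cost at most $an$. Since $|Q|\le n/16$ and $|Q|\le an/8$, its surplus is
\[
\Delta_0\ge\frac a4\big(d(Q)-|Q|\big)-\frac{|Q|}2\ge an\Big(\frac14-\frac1{64}-\frac1{16}\Big)\ge\frac{an}6 .
\]
Add to $\pi$ the least multiple of this scheme that makes the surplus nonnegative, and apply (a).
\end{proof}

If $\pi$ is an explicit sum of product measures, both constructions run in polynomial time and output a mixture of product distributions.

To make a plan lean, we lower its slacks with random sparse sets.

\begin{lemma}[Absorbers]\label{lem:absorb}
Let $0<\sigma\le1/\bar d$, $\sigma\le a<1$ and $X\ge0$. There is a product measure on $\{0,a\}^V$, called an \emph{absorber of size $X$ at $a$}, with
\[
\Delta_a\le-X,\qquad \Cost=\frac{2aX}{1-a},\qquad \Gamma\ge-\frac{4aX}{\sigma(1-a)^2}.
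\]
\end{lemma}
\begin{proof}
Label each vertex with $a$ independently with probability $\rho=\sigma(1-a)/(2a)\le1/2$. This scheme costs $a\rho n$, has surplus at least $-n$, and has
\[
\Delta_a=-\rho n(1-a)+a\rho^2n(\bar d-1)\le-\rho n(1-a)/2 .
\]
Give it mass $2X/(\rho n(1-a))$.
\end{proof}

Our main tool for reducing the number of signals turns negative slack into a coarse grid.

\begin{lemma}[Adaptive grid]\label{lem:grid}
Let $\pi$ be a lean plan and let $a_0>0$ satisfy $\Delta_{a_0}<0$. Put $\Phi(a)=-\sum_{a\le b\le a_0}\Delta_b$. There are a grid $a_0>a_1>\dots>a_r=0$ and a lean plan $\pi'$ with the same mass, cost and surplus as $\pi$ such that
\begin{enumerate}[(a)]
\item every signal of $\pi'$ is a grid point or a signal of $\pi$ above $a_0$;
\item for $0\le j\le r-2$, we have $(a_j-a_{j+1})\sum_{a_{j+1}<b<a_j}\Num_b\ge\Phi(a_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $a_j>0$, define for $0\le a<a_j$
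\[
F_j(a)=-\Phi(a_j)+\sum_{a<b<a_j}\frac{b-a}{a_j-a}\big(\Delta_b+(a_j-b)\Num_b\big).
\]
This function is continuous, and it equals $-\Phi(a_j)<0$ near $a_j$. Let $a_{j+1}$ be its largest zero in $(0,a_j)$. If there is none, put $a_{j+1}=0$ and stop; in that case $F_j(0)\le0$.

At a zero, the inequalities $\Delta_b\le0$ and $(b-a)(a_j-b)\le(a_j-a)^2$ give (b). In particular, every step but the last passes over a signal of $\pi$, so the process ends.

Obtain $\pi'$ by rounding each label in $[0,a_0]$ without bias to the two neighboring grid points. Sum the formula of Lemma~\ref{lem:relabel} over $a_0,\dots,a_j$. A signal $b\in[a_j,a_0]$ is rounded within these points and keeps its mean, so it contributes $\Delta_b$. A signal $b\in(a_{j+1},a_j)$ contributes its term in $F_j(a_{j+1})$. Hence $\sum_{i\le j}\Delta'_{a_i}=F_j(a_{j+1})$. These partial sums vanish for $j\le r-2$, and the last one is nonpositive. Slacks above $a_0$ do not change, so $\pi'$ is lean.
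\end{proof}

\subsection{Overview of upper bounds}
Rounding within a grid interval moves slack from its lower endpoint to its upper endpoint. The amount moved is at most the length of the interval times the number of agents in it. With $K$ intervals this product is of order $K^{-2}$. Lemma~\ref{lem:grid} makes the transfers cancel at each grid point, so a small supply of negative slack serves many intervals. We obtain this supply by scaling the scheme down, which is the cheaper method near the signal $1$, and from absorbers, which are cheaper elsewhere.

For the algorithm, we first extract from a near-optimal scheme one labeling with large total quality and little interference between working agents. This labeling is hard to find. However, any approximate stationary point of a suitable quadratic function is almost as good.

\subsection{Overview of lower bounds}
Two centers joined by a light edge of weight $w$ are stable at effort $1/(1+w)$. Suppose that many leaves rely on them for exactly this effort. A lower recommendation leaves the leaves short. A higher one is obeyed only if the same signal often goes to agents who get almost nothing from their neighbors. A light clique on the leaves makes such agents scarce.

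We use many pairs, each with its own stable effort, and give the pairs with higher effort more influence on the leaves. Pooling pairs into a common signal then always loses quality. For the hardness result we use one pair and alter a small part of the clique, so that the required agents exist only if a given graph has a large independent set. A single dual inequality handles both constructions.

\section{Discussion and Future Directions}\label{sec:discussion}

\paragraph{Remaining gaps.}
The upper bound in Theorem~\ref{thm:tradeoff} needs $K\ge c\log n$. For constant $K\ge3$, the worst-case ratio to $\OPTST$ lies between $\Omega(n^{2/3})$ and the $O(n^{3/4})$ that follows from~\cite{HQY}. Theorem~\ref{thm:general} is shown to be tight only for $K=O(\SIG)$. In particular, the number of signals needed for a constant-factor approximation of $\SIG$ lies between $\Omega(n^{1/3})$ and $\widetilde O(\sqrt n)$.

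\paragraph{Approximate incentives.}
Our lower bounds for weighted graphs use exact persuasiveness, and for the number of signals this is unavoidable. By Lemma~\ref{lem:relabel}, rounding to a uniform grid of spacing $\eta$ preserves the cost and violates each agent's constraint by at most $\eta$. The hardness in Theorem~\ref{thm:unit} persists even when the constraints may be violated by $1/2$, as its proof shows.

\paragraph{Nonlinear systems.}
Lemma~\ref{lem:relabel} relies on quality being linear in effort. It is open whether similar compression is possible in the coverage model of~\cite{BHPS}.

\section{Bounds for Unit-Weight Graphs}\label{sec:unit}

This section proves Theorem~\ref{thm:unit}. Write $\alpha(H)$ for the independence number of a graph $H$. We use the following two results.
\begin{itemize}
\item For every $\delta\in(0,1/2)$, given $H$ on $p$ vertices, it is NP-hard to distinguish $\alpha(H)\ge p^{1-\delta}$ from $\alpha(H)\le p^\delta$~\cite{Has,Zuc}.
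\item If $A_H$ is the adjacency matrix of $H$, then $x^\top(I+A_H)x\ge\|x\|_1^2/\alpha(H)$ for all $x\ge0$~\cite{MS}.
\end{itemize}

\subsection{Upper bound}
Let $q=|Q|$ and $r=\lceil\sqrt n\rceil$, and let $J$ be a maximal independent set. If $|J|\le qr$, output the stable vector $\one_J$. By~\eqref{eq:Q}, its cost is $O(\sqrt n\cdot\SIG)$.

Otherwise $z=q/r<1$. The labeling $(1-z)\one_Q$ has $\Delta_{1-z}\le q^2$, and the labeling $(1-z)\one_J$ has $\Delta_{1-z}=-z|J|$. Both have surplus at least $-zn\ge-qr$, because $d(Q)\ge n$ and $J$ is dominating. Give the first mass $1$ and the second mass $q^2/(z|J|)\le1$. Their sum is lean, costs at most $q+qr$, and has surplus at least $-2qr$. Lemma~\ref{lem:repair}(b) gives a scheme with three signals and cost $O(\sqrt n\cdot\SIG)$.

\subsection{Lower bound}
Given $H$, put $k=\lceil p^{1-\delta}\rceil$ and add $kp$ new vertices, so that $n=(k+1)p\le2p^2$. Join each vertex of $H$ to $2p$ new vertices in round-robin order. Then $2p\le d_v\le3p$ on $H$, and $d_v\le4p^\delta$ elsewhere.

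If $H$ has an independent set $J$ of size $k$, the labeling $\one_J$ has $\Delta_1=0$ and $\Gamma\ge2pk-n\ge0$. So $\SIG\le k$.

Now let $\alpha(H)\le p^\delta$. Consider a scheme of cost $C$ in which the expected quality is at least $1/2$ given any signal, and at most $3/2$ given any positive signal. Then $\E[d^\top s]\ge n/2$ and $\E[s^\top Ws]\le3C/2$. Let $x$ be the restriction of $s$ to $H$. If $C\le n/(16p^\delta)$, then $3p\,\E\|x\|_1\ge n/4$, so $\E\|x\|_1\ge k/12$. Hence
\[
\tfrac32C\ge\E\|x\|_1^2/\alpha(H)\ge k^2/(144p^\delta).
\]
Since $n\ge k^2$, we get $C=\Omega(k^2/p^\delta)$ in every case. The gap is $\Omega(p^{1-2\delta})=\Omega(n^{1/2-\delta})$, and $\delta$ is arbitrary. \qed

\section{Upper Bounds for Weighted Graphs}\label{sec:upper}

\subsection{Reducing the number of signals}

\begin{theorem}\label{thm:compress}
Suppose that some persuasive scheme has cost $C$, and let $T\ge C$. There is a persuasive scheme of cost $O(T)$ with $O((1+K_0)\log n)$ signals, where $K_0=(Cn^2/T^3)^{1/4}$. If the given scheme is a stable vector, $K_0$ may be replaced by $K_1=n^{1/3}(C/T)^{1/2}$.
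\end{theorem}

The upper bound in Theorem~\ref{thm:tradeoff} follows by taking an optimal stable vector and $T=\Theta(C(1+n^{2/3}\log^2n/K^2))$. The upper bound in Theorem~\ref{thm:general} follows by taking $C\le2\,\SIG$ and $T=\Theta(C+(Cn^2)^{1/3}(\log n/K)^{4/3})$.

\begin{proof}
Put $L=\log_2n$. After increasing $T$ by a factor below $2$, we may assume that $\sigma=T/n$ is a power of two. If $\sigma>1/4$ or $\sigma>1/\bar d$, the no-information scheme costs at most $4T$. So assume $1/n\le\sigma\le\min\{1/4,1/\bar d\}$.

We count grid intervals with the following fact. If $J$ pairs of positive numbers satisfy $p_jq_j\ge1$, and $\Sigma=\sum_j\ln(1+q_j)$, then
\begin{equation}\label{eq:count}
J\le\sqrt{\textstyle\sum_jp_j\cdot\sum_jq_j}
\qquad\text{and}\qquad
J\le2\Sigma+\sqrt{2\Sigma\textstyle\sum_jp_j}.
\end{equation}
The first bound is Cauchy--Schwarz. For the second, at most $2\Sigma$ indices have $q_j>1$, and the others have $q_j\le2\ln(1+q_j)$.

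\paragraph{The plan.}
Multiply all labels of the given scheme by $1-\sigma$. Let $\nu_b$ be the expected number of vertices that now have label $b>0$. The scaled scheme has $\Delta_b=-\sigma\nu_b$ and surplus at least $-T$. Also $\sum_b\nu_b\le n$ and $\sum_bb\nu_b\le C$.

Let $Z$ be the set of powers of two in $[\sigma,1/2]$, so $|Z|\le L$. For each $z\in Z$, add an absorber of size $X_z=T\sigma z^2/L$ at $1-z$. By Lemma~\ref{lem:absorb}, the sum is a lean plan of cost $O(T)$ and surplus at least $-5T$. Its largest signal is $a_0=1-\sigma$.

Apply Lemma~\ref{lem:grid} and then Lemma~\ref{lem:repair}(b). This gives a persuasive scheme of cost $O(T)$ with at most $r+2$ signals. It remains to bound $r$.

Call $(a_{j+1},a_j)$ \emph{step $j$}. Let $h_j$ be its length and $n_j$ its $\nu$-mass. Discard the last two steps, and the at most $L$ steps that contain a point $1-z$ with $z\in Z$. Every remaining step lies in a \emph{block} $[1-2z,1-z]$ with $z\in Z$, and satisfies $h_jn_j\ge\Phi(a_j)$. Put $\zeta=\sqrt{C/T}\le1$, so that $K_0^2=\zeta/\sigma$.

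\paragraph{Blocks with $z<\zeta$.}
Let $M_j=\sum_{b\ge a_j}\nu_b$. Since $X_\sigma\ge\sigma n^{-3}$, we have $\Phi(a_j)\ge\sigma(M_j+n^{-3})$. Take $p_j=h_j/\sigma$ and $q_j=n_j/(M_j+n^{-3})$. Then $\sum_jp_j\le2\zeta/\sigma$. Since $M_{j+1}\ge M_j+n_j$, the sum $\Sigma$ telescopes to at most $\ln(1+n^4)$. By~\eqref{eq:count}, there are $O(L+\sqrt L\,K_0)$ such steps.

\paragraph{Blocks with $\zeta\le z\le1/4$.}
Here $\Phi(a_j)\ge X_z$. The block has length $z$ and $\nu$-mass at most $2C$. By the first bound in~\eqref{eq:count}, it contains at most $\sqrt{2Cz/X_z}=\sqrt{2L\zeta^2/(\sigma z)}$ steps. The sum over $z\ge\zeta$ is geometric, and is $O(\sqrt L\,K_0)$.

\paragraph{The lowest block.}
Let $a^*=1/2$ and $X=X_{1/2}\ge n^{-4}$. Every step $j\le r-2$ with $a_j\le a^*$ has $h_jn_j\ge X$. In particular $a_{r-2}\ge X/n$, if any such step exists. For those steps with $j\le r-3$, take $p_j=a_{j+1}n_j/X$ and $q_j=h_j/a_{j+1}$. Then $\sum_jp_j\le C/X$ and $\Sigma\le\ln(1/a_{r-2})=O(L)$. So the number of steps below $a^*$ is
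\begin{equation}\label{eq:low}
O\big(L+\sqrt{LC/X}\big).
\end{equation}
Since $C/X=4L\zeta^2/\sigma\le4LK_0^2$, we obtain $r=O(L(1+K_0))$.

\paragraph{Stable vectors.}
We have $K_0^4=K_1^6/C^2$, so there is nothing more to prove if $K_1\le C$. Suppose $K_1>C$, and put $a^*=C/(2K_1)<1/2$. Then $a^*=\sqrt{CT}/(2n^{1/3})\ge\sigma$, because $C\ge1$ and $T\le n/4$. The stable vector has at most $2K_1$ entries above $a^*$.

This time we do not scale, and we add one absorber, of size $X=T\sigma/a^*\ge1/n$ at $a^*$. The sum is lean, costs $O(T)$ and has surplus at least $-16T$. Apply Lemma~\ref{lem:grid} with $a_0=a^*$, and then Lemma~\ref{lem:repair}(b). The argument for~\eqref{eq:low} applies unchanged. Since $K_1^3=n(C/T)^{3/2}\ge n(C/T)^2$, we have
\[
\frac CX=\frac{n(C/T)^2}{2K_1}\le K_1^2 .
\]
So the number of signals is $O(L+\sqrt L\,K_1)$.
\end{proof}

\subsection{A polynomial-time algorithm}

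We prove the first half of Theorem~\ref{thm:compute}. Fix, for the analysis only, a persuasive scheme of cost $C\le\min\{2\,\SIG,n\}$. Let $T\ge C$ be the power of four with $(nC)^{2/3}\le T<4(nC)^{2/3}$. Put
\[
R=2^9n/\sqrt T,\qquad \sigma=T/n .
\]
Then $RC\le2^9T$. If $\sigma>2^{-11}$ or $\sigma>1/\bar d$, the no-information scheme costs $O(T)$. So assume otherwise. Then $2RC\le n/2$.

\begin{lemma}\label{lem:single}
There are $s\in[0,1]^V$ and a power of two $k\in[1,4n/R]$ such that
\[
\|s\|_1\le k,\qquad s_v(As)_v\le k(1-s_v)\ \text{ for all }v,\qquad d^\top s\ge n+Rk/4-2RC .
\]
\end{lemma}
\begin{proof}
Since $\Delta_1=0$, every labeling in the support of the scheme has $(As)_v=0$ whenever $s_v=1$. Define
\[
\load(s)=\|s\|_1+\sum_{v:\,s_v<1}\frac{s_v(As)_v}{1-s_v}.
\]
Apply~\eqref{eq:pers} with $f(a)=a/(1-a)$ for $a<1$ and $f(1)=0$. This gives $\E[\load(s)]\le2C$. Hence some $s$ in the support, with $\lambda=\load(s)$, satisfies
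\[
d^\top s\ge n+R\lambda-2RC .
\]
In particular $\lambda\ge\|s\|_1\ge1/2$. The first two conditions of the lemma hold with $\lambda$ in place of $k$.

If $\lambda\le2n/R$, let $k$ be the power of two in $(\lambda,2\lambda]$. Otherwise, multiply $s$ by $2n/(R\lambda)<1$. The new vector satisfies the first two conditions with $2n/R$ in place of $k$, and it has $d^\top s\ge2n$. Let $k$ be the power of two in $(2n/R,4n/R]$.
\end{proof}

Define
\[
\cP=\{x\in[0,1]^V:\|x\|_1\le4k\},\qquad B(x,y)=\frac1{32k}\sum_vd_vx_v(Ay)_v .
\]
The form $B$ is bilinear and has nonnegative coefficients. For $x\ge0$ and $y\in\cP$, we have $B(x,y)\le d^\top x/8$.

\begin{lemma}\label{lem:local}
Given $k$, one can find in polynomial time an $x\in\cP$ with $d^\top x-\frac43B(x,x)\ge d^\top s-2$, where $s$ is the vector of Lemma~\ref{lem:single}.
\end{lemma}
\begin{proof}
Let $\Psi(x)=d^\top x-2B(x,x)$, and start at $x=0$. While some $y\in\cP$ has $\nabla\Psi(x)^\top(y-x)>1$, take a maximizing $0/1$ vector $y$ and replace $x$ by $x+\eta(y-x)$, where $\eta=1/(8nk)$. Since $|B(y-x,y-x)|\le2nk$, each step raises $\Psi$ by at least $\eta/2$. As $\Psi\le4nk$, the process stops within $64n^2k^2$ steps. The numbers involved have polynomial length.

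Let $x^*_v=\min\{1,2s_v\}$ and $B^*=B(x^*,x^*)$. Lemma~\ref{lem:single} gives $s_v(As)_v\le k\min\{s_v,1-s_v\}=k(x^*_v-s_v)$. Since $x^*\le2s$, we get $B^*\le d^\top(x^*-s)/8$. Therefore
\begin{equation}\label{eq:star}
d^\top x^*-4B^*\ge d^\top s .
\end{equation}

Let $x$ be the final point, and put $p=(x^*-x)_+$ and $q=(x-x^*)_+$. The point $y=x^*+q/2$ lies in $\cP$, and $y-x=p-q/2$. So the stopping condition gives
\[
d^\top p-2B(p,x)-2B(x,p)-\tfrac12d^\top q+B(q,x)+B(x,q)\le1 .
\]
We bound the terms using $p\le x^*$ and $0\le x-q\le x^*$:
\begin{align*}
B(p,x)&\le d^\top p/8,\\
B(x,p)&\le B(x^*,p)+B(q,p)\le B^*+d^\top q/8,\\
B(q,x)+B(x,q)&\ge B(x,x)-B(x-q,x-q)\ge B(x,x)-B^* .
\end{align*}
It follows that $\frac34d^\top(p-q)+B(x,x)-3B^*\le1$. Since $p-q=x^*-x$, the lemma follows from~\eqref{eq:star}.
\end{proof}

\paragraph{From $x$ to a scheme.}
Put $z_0=Rk/(32n)\le1/8$. Let $z_v$ be the largest number of the form $2^jz_0$, $j\ge0$, that is at most $z_0+(Ax)_v/(32k)$. Then $z_v\le1/4$ and $(Ax)_v\le64kz_v$, and the $z_v$ take $O(\log n)$ values.

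Independently for each $v$, label $v$ with $1-z_v$ with probability $x_v$, and with $0$ otherwise. This scheme costs at most $4k$. Its expected total quality is
\[
\sum_vd_vx_v(1-z_v)\ge(1-z_0)\Big(d^\top x-\frac43B(x,x)\Big)\ge n+\frac{3Rk}{16}-2RC-2 .
\]
The last step uses Lemmas~\ref{lem:single} and~\ref{lem:local}, together with $z_0(n+Rk/4)\le2nz_0=Rk/16$.

The slack at signal $1-z$ is at most $X_z=64kz\sum_{v:\,z_v=z}x_v$, and $\sum_zX_z/z\le256k^2$. For each $z$, add an absorber of size $X_z$ at $1-z$. By Lemma~\ref{lem:absorb}, this adds at most $512k^2$ to the cost, and it lowers the surplus by at most
\[
\frac{4\cdot256k^2}{\sigma z_0}=\frac{2^{15}kn^2}{TR}=\frac{Rk}8 .
\]
The sum is lean and has surplus at least $-2RC-2\ge-2^{10}T-2$. Its cost is $O(T)$, because $k\le4n/R\le\sqrt T$. Lemma~\ref{lem:repair}(b) turns it into a persuasive scheme with $O(\log n)$ signals and cost $O(T)$.

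The algorithm does not know $T$ and $k$. It tries all $O(\log^2n)$ pairs with $T/n\le\min\{2^{-11},1/\bar d\}$ and $1\le k\le4n/R$. Each pair yields a lean plan, and hence a persuasive scheme. The algorithm returns the cheapest among these and the no-information scheme. \qed

\section{Lower Bounds for Weighted Graphs}\label{sec:lower}

\subsection{The graphs}

Fix $c_0=10^{-4}$. The graph has $2m$ \emph{centers}, arranged in $m$ pairs, and a set $\Lambda$ of $N$ \emph{leaves}. A possibly empty graph $H$ is placed on $|H|$ of the leaves. The other parameters are $\eps,\omega>0$ and $\xi$. Writing $D=N\omega$, we require
\begin{equation}\label{eq:params}
1\le D\le c_0N/m,\qquad \eps^2\le c_0m\omega,\qquad 0\le\xi\le\eps,\qquad \omega|H|\le c_0 .
\end{equation}
These conditions imply $m\omega\le c_0$ and $\eps\le c_0$.

\paragraph{Edges between leaves.}
Two vertices of $H$ are joined with weight $8\eps$ if they are adjacent in $H$, and with weight $0$ otherwise. Every other pair of leaves is joined with weight $\omega$.

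\paragraph{Edges between centers.}
For a center $v$ in pair $i\in\{1,\dots,m\}$, put
\[
\theta_v=1-\eps-\frac{(i-1)\eps}m,\qquad w_v=\frac1{\theta_v}-1\le3\eps,\qquad \ell_v=\theta_v-(1-4\eps)\in[2\eps,3\eps].
\]
The center $v$ is joined to its partner $v'$ with weight $w_v$, and to no other center. We extend $\theta$ by $0$ on the leaves. Then $m\le\|\theta\|_1\le2m$.

\paragraph{Edges between centers and leaves.}
For $\kappa>0$, define
\[
h(a)=\frac\kappa\eps\,(a-1+4\eps)_+,\qquad f(a)=Da+h(a).
\]
Then $h_v:=h(\theta_v)\in[2\kappa,3\kappa]$, and $h\le4\kappa$ on $[0,1]$. Join $v$ to every leaf with weight $b_v$, where
\begin{equation}\label{eq:b}
Nb_v\theta_v=f(\theta_v)+4\theta_v-1 .
\end{equation}
Choose $\kappa$ so that $\sum_vb_v\theta_v=1-\xi$. The right side of~\eqref{eq:b} lies between $h_v$ and $h_v+5D$. With~\eqref{eq:params}, this gives
\begin{equation}\label{eq:sizes}
\frac N{7m}\le\kappa\le\frac N{4m},\qquad h_v\le Nb_v\le1.01\,h_v,\qquad \frac2{7m}\le b_v<\frac1m .
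\end{equation}
In particular, all weights lie in $[0,1]$ and $\sum_vb_v\le2$.

\subsection{The dual inequality}

For a labeling $s$, define
\[
\cL(s)=4\|s\|_1-(d^\top s-n)+\sum_{u\in V}f(s_u)\big((Ws)_u-1\big).
\]
By~\eqref{eq:pers}, every persuasive scheme satisfies
\begin{equation}\label{eq:weak}
4\,\Cost\ge\E[\cL(s)] .
\end{equation}

Write $x$ and $y$ for the restrictions of $s$ to the centers and to the leaves. Sums indexed by $v$ run over centers. Put
\[
t=\|y\|_1,\qquad e_v=\theta_v-x_v,\qquad \dev(s)=\sum_vb_v|e_v|\min\{1,|e_v|/\ell_v\},\qquad \err=8\eps|H|^2 .
\]

\begin{lemma}\label{lem:dual}
If $\eps\,\alpha(H)\le c_0m$, then every $s\in[0,1]^V$ satisfies
\[
\cL(s)+\err\ge4\|\theta\|_1+\min\Big\{\frac N{256D},\ t+\frac{N\xi}2+\frac{N\dev(s)}4\Big\}.
\]
\end{lemma}

\begin{proof}
Put
\[
U=\sum_vb_vx_v,\qquad \gamma=1-U,\qquad \tau=\omega t,\qquad r_v=1-x_v-w_vx_{v'}=e_v+w_ve_{v'} .
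\]
Let $W_\Lambda$ be the block of $W$ on the leaves. A center $v$ has quality $1-r_v+b_vt$, and a leaf $u$ has quality $U+(W_\Lambda y)_u$.

\paragraph{Step 1. Expanding $\cL$.}
We have $\one^\top W_\Lambda y\le N\tau+t+\err$. Also
\[
y^\top W_\Lambda y\ge\omega t^2+(1-\omega)\|y\|_2^2-\omega\Big(\sum_{u\in H}y_u\Big)^2\ge\omega t^2,
\]
by Cauchy--Schwarz and $\omega+\omega|H|\le1$. Define
\[
Y=\sum_{u\in\Lambda}h(y_u)\big(1-U-(W_\Lambda y)_u\big)_+ .
\]
Using $Dt=N\tau$ and $f(x_v)\ge Dx_v$, we get
\begin{align*}
-(d^\top s-n)&\ge\textstyle\sum_vr_v+N(\gamma-\tau)-3t-\err,\\
\textstyle\sum_vf(x_v)(b_vt-r_v)&\ge N\tau U-\textstyle\sum_vf(x_v)r_v,\\
\textstyle\sum_{u\in\Lambda}f(y_u)\big(U+(W_\Lambda y)_u-1\big)&\ge N\tau(U+\tau-1)-Y .
\end{align*}
Since $\gamma-\tau+\tau(2U+\tau-1)=\gamma U+(\tau-\gamma)^2$, adding these bounds gives
\begin{equation}\label{eq:expand}
\cL(s)+\err\ge4\|x\|_1+t+N\gamma U+N(\tau-\gamma)^2+\sum_v(1-f(x_v))r_v-Y .
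\end{equation}

\paragraph{Step 2. Bounding $Y$.}
Call a leaf $u$ \emph{active} if its term in $Y$ is positive. An active leaf has
\[
y_u>1-4\eps\ge\tfrac12\qquad\text{and}\qquad U+\sum_{u'\in\Lambda\setminus\{u\}}W_{uu'}y_{u'}<4\eps .
\]
Its term is at most $16\kappa\eps\le4N\eps/m$. The active leaves in $H$ form an independent set of $H$, and at most $1+8\eps/\omega$ active leaves lie outside $H$. Hence
\[
Y\le\frac{4N\eps}m\Big(\alpha(H)+1+\frac{8\eps}\omega\Big)\le40c_0N\le\frac N4 .
\]
If some leaf is active, then $U+\tau\le4\eps+\omega(|H|+1)\le6c_0$. In that case $\gamma>1/4$ and $(\tau-\gamma)^2=(1-U-\tau)^2\ge1/2$. We conclude that $Y\le N(\tau-\gamma)^2/2$ always, and that $Y=0$ when $\gamma\le1/4$.

\paragraph{Step 3. The case $\gamma>1/4$.}
We have $-3\eps\le r_v\le1-x_v$. The function $h$ vanishes unless $x_v>1-4\eps$. So by~\eqref{eq:params} and~\eqref{eq:sizes},
\[
f(x_v)r_v\le(D+32\kappa\eps)x_v\le9c_0Nx_v/m\le Nb_vx_v/4 .
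\]
Hence $\sum_vf(x_v)r_v\le N\gamma U$, and $\sum_vr_v\ge-m$. Now~\eqref{eq:expand} and Step 2 give
\[
\cL(s)+\err\ge t+\frac N2(\tau-\gamma)^2-m .
\]
If $\tau\ge1/8$, then $t\ge N/(8D)$. Otherwise $N(\tau-\gamma)^2/2\ge N/128$. So the right side is at least $N/(128D)-m$. This is at least $4\|\theta\|_1+N/(256D)$, because $9m\le9c_0N/D\le N/(256D)$.

\paragraph{Step 4. The case $\gamma\le1/4$.}
Write $\gamma=\xi+\gamma_0$, where $\gamma_0=\sum_vb_ve_v\le1/4$. For coefficients $c_v$ that are constant on each pair, $\sum_vc_ve_v=\sum_vc_v\theta_vr_v$. With~\eqref{eq:b}, this gives
\[
4\|x\|_1+N\gamma+\sum_vr_v=4\|\theta\|_1+N\xi+\sum_vf(\theta_v)r_v .
\]
Put $g_v=f(\theta_v)-f(x_v)$. Since $\gamma U=\gamma-\gamma^2$ and $Y=0$, inequality~\eqref{eq:expand} yields
\begin{equation}\label{eq:near}
\cL(s)+\err\ge4\|\theta\|_1+t+N\xi-N\gamma^2+\sum_vg_vr_v .
\end{equation}

We first bound the last sum. Note that $e_v\ge-2\eps\ge-\ell_v$. So $g_v$ has the sign of $e_v$, and
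\[
|g_v|=D|e_v|+h_v\min\{1,|e_v|/\ell_v\}.
\]
This is an increasing function of $|e_v|$, and it is the same function for $v$ and $v'$. By the rearrangement inequality, $|g_ve_{v'}|+|g_{v'}e_v|\le g_ve_v+g_{v'}e_{v'}$. With~\eqref{eq:sizes}, we get
\[
\sum_vg_vr_v\ge(1-3\eps)\sum_vg_ve_v\ge\tfrac34N\dev(s).
\]

Next we bound $\gamma^2$. Since $\gamma\le1/4$, we have $\gamma^2\le\gamma_0^2+\xi/2$. Split $\gamma_0=\gamma_1+\gamma_2$, where $\gamma_1$ collects the centers with $|e_v|\le\ell_v$, and $\gamma_2\ge0$ collects those with $e_v>\ell_v$. Then $|\gamma_1|\le6\eps$. By Cauchy--Schwarz,
\[
\gamma_1^2\le2\sum_{|e_v|\le\ell_v}b_ve_v^2\le6\eps\sum_{|e_v|\le\ell_v}b_ve_v^2/\ell_v .
\]
Therefore
\[
\gamma_0^2=\gamma_1^2+(\gamma_0+\gamma_1)\gamma_2\le\big(\tfrac14+6\eps\big)\dev(s)\le\tfrac12\dev(s).
\]
Substituting both bounds into~\eqref{eq:near} proves the lemma.
\end{proof}

\subsection{Lower bounds on the number of signals}

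Let $4K\le m\le c_0n/2$ and $N=n-2m$. Take $H$ empty and $\xi=0$, and set
\[
D=\min\big\{c_0N/m,\ (N/m)^{1/3}K^{4/3}\big\},\qquad \eps=\sqrt{c_0mD/N}.
\]
Then~\eqref{eq:params} holds, and $W\theta=\one$, so $\theta$ is stable. By Lemma~\ref{lem:dual} and~\eqref{eq:weak},
\[
\SIG=\OPTST=\|\theta\|_1\in[m,2m].
\]

Consider a labeling with at most $K$ distinct values. Each value is within distance $\eps/(8K)$ of $\theta_v$ for at most $m/(4K)+1$ pairs. This accounts for at most $m/2$ pairs in total, so at least $m$ centers have $|e_v|\ge\eps/(8K)$. By~\eqref{eq:sizes}, $\dev(s)\ge\eps/(672K^2)$. Lemma~\ref{lem:dual} now gives
\begin{equation}\label{eq:gap}
\frac{\cL(s)}4-\|\theta\|_1=\Omega\Big(\min\Big\{\frac ND,\frac{N\eps}{K^2}\Big\}\Big)
=\Omega\Big(\min\Big\{\frac{(mn^2)^{1/3}}{K^{4/3}},\ \frac n{K^2}\Big\}\Big).
\end{equation}
By~\eqref{eq:weak}, the same lower bound holds for $\SIG_K-\|\theta\|_1$.

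\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:tradeoff} and~\ref{thm:general}]
If $K^2\le n/m$, the last minimum in~\eqref{eq:gap} is its first term. Otherwise that term is at most $m\le\SIG_K$. This proves the lower bound in Theorem~\ref{thm:general}.

For $K\le n^{1/3}$, take $m=4K$. Then $\OPTST\le8K$ and $\SIG_K=\Omega(K+n^{2/3}/K)$, which proves the lower bound in Theorem~\ref{thm:tradeoff}. For larger $K$, the edgeless graph has $\SIG_K=\OPTST=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $m=\lfloor c_0n/2\rfloor$ and $K=\lfloor m/4\rfloor$. By~\eqref{eq:gap}, $\SIG_K>\OPTST$. We perturb the graph so that $\OPTIR<\OPTST$ holds as well.

Let $\rho>0$ be small, and fix a special leaf $u^*$. Put $\rho_{u^*}=20m\rho$, and $\rho_u=\rho$ for the other leaves. Multiply the weights between each leaf $u$ and the centers by $1+\rho_u$. The vector $\theta$ remains stable. Keeping $f$ fixed, $\cL$ changes by $o(1)$ as $\rho\to0$, uniformly in $s$. So for small $\rho$, \eqref{eq:gap} still gives $\SIG_K>\|\theta\|_1\ge\OPTST$.

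Let $s$ be an optimal stable vector in the perturbed graph. Its perturbed value of $\cL$ is at most $4\|s\|_1\le4\|\theta\|_1$. So Lemma~\ref{lem:dual} forces $s\to\theta$ as $\rho\to0$. In particular, all centers work, and hence have quality exactly $1$. Put $t'=\sum_u(1+\rho_u)y_u\in[t,2t]$. Solving the two equations of each pair gives $x_v=\theta_v(1-b_vt')$. Therefore
\begin{equation}\label{eq:pert}
\|s\|_1=\|\theta\|_1-t'+t,\qquad U=1-\beta t',\qquad\text{where }\beta=\sum_vb_v^2\theta_v\in\Big[\frac1{2m},1\Big].
\end{equation}
The lower bound on $\beta$ is Cauchy--Schwarz.

Some leaf other than $u^*$ has $y_u\le t/(N-1)$. Its quality is at most
\[
(1+\rho)\Big(1-\frac t{2m}\Big)+\omega t+\frac t{N-1}\le1+\rho-\frac t{4m}.
\]
Feasibility thus gives $t\le4m\rho$. The quality of $u^*$ is then at least $(1+20m\rho)(1-8m\rho)>1$, so $y_{u^*}=0$. Hence $t'=(1+\rho)t$, and $\OPTST\ge\|\theta\|_1-4m\rho^2$.

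Now consider the vector with effort $\rho/4$ on $u^*$, no effort on the other leaves, and $x_v=\theta_v(1-b_vt')$, where $t'=(1+20m\rho)\rho/4\le\rho/2$. It satisfies~\eqref{eq:pert}. Every center has quality $1$, and every leaf has quality at least $(1+\rho)(1-\rho/2)\ge1$. So $\OPTIR\le\|\theta\|_1-5m\rho^2<\OPTST$.
\end{proof}

\subsection{Hardness of approximation}

We prove the second half of Theorem~\ref{thm:compute}. Let $H$ be a graph on $p$ vertices, with $p$ large. By~\cite{Has,Zuc}, it is NP-hard to distinguish $\alpha(H)\ge p^{3/4}$ from $\alpha(H)\le p^{1/4}$. Put $k=\lceil p^{0.7}\rceil$, and build the graph with
\[
m=1,\qquad N=k^3,\qquad \eps=\frac1k,\qquad \omega=\frac1{c_0k^2},\qquad \xi=\frac\eps2 .
\]
Conditions~\eqref{eq:params} hold. The graph has $n=k^3+2$ vertices and rational weights, and can be built in polynomial time.

\paragraph{Small independence number.}
If $\alpha(H)\le p^{1/4}$, Lemma~\ref{lem:dual} applies. We have $N/D=c_0k^2$ and $N\xi=k^2/2$, while $\err=8p^2/k=o(k^2)$. By~\eqref{eq:weak}, $\SIG=\Omega(k^2)=\Omega(n^{2/3})$.

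\paragraph{Large independence number.}
If $\alpha(H)\ge p^{3/4}$, then $H$ has an independent set $J$ with $|J|\ge256k$. The two centers have $w_v\le2\eps$ and $2b_v=(1-\eps/2)/(1-\eps)\ge1+\eps/2$. Put $a=1-\eps/8$, and add the following two plans.
\begin{itemize}
\item With mass $1$, label the two centers with $a$ and all leaves with $0$. This plan has $0\le\Delta_a\le4\eps$. Every leaf has quality at least $1+\eps/4$, so the surplus is at least $N\eps/4$.
\item With mass $32/|J|$, label $J$ with $a$ and everything else with $0$. This plan has $\Delta_a=-4\eps$. Its surplus is at least $-32n/|J|\ge-N\eps/4$.
\end{itemize}
The sum is lean, has nonnegative surplus, and costs at most $34$. By Lemma~\ref{lem:repair}(a), $\SIG_2\le34$. \qed

\end{document}
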